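\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{Primes in Thin Families of Quadratic and Higher Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hardy--Littlewood formula for almost all quadratic progressions in families whose discriminants form a quadratic sequence, such as $n^2+k^2+1$. In the indefinite case the formula holds on very short segments. We also prove the Bateman--Horn formula in every degree on average over the linear coefficient alone.
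\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Dirichlet's theorem decides which linear polynomials take infinitely many prime values. In higher degree there is only the conjectural formula of Hardy and Littlewood \cite{HL} and of Bateman and Horn \cite{BH}, and one tries to prove it for most members of a small family. For $P\in\Z[n,k]$, let $r(k,p)$ be the number of roots of $P(\cdot,k)$ modulo $p$, and put
\[
\beta_p(k)=\frac{p-r(k,p)}{p-1},\qquad \Sg_y(k)=\prod_{p\le y}\beta_p(k),\qquad \Sg(k)=\lim_{y\to\infty}\Sg_y(k).
\]
The conjecture says that $\Lambda(P(n,k))$ has mean value $\Sg(k)$ over $n$.

Baier and Zhao \cite{BZ1} proved this for $n^2+k$, $n\le x$, and almost all square-free $k\le K$, with $K$ close to $x^2$. They later reached $K\ge x^{1+\varepsilon}$ \cite{BZ2}. Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} recently obtained the asymptotic formula for $K=x^{1-o(1)}$ and a lower bound for $K\ge x^{4/5}$.

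In these results the shifts fill an interval. Much less is known for sparse shifts. Even on the Generalized Riemann Hypothesis (GRH), the known bounds for the number of integers up to $X$ that are not a prime plus a square exceed $X^{1/2}$ (see \cite{Su}, and \cite{PA} for a bound from a zero-free half-plane). They give no information on the terms of a quadratic sequence. Our first two theorems treat such sequences unconditionally.

Call $P$ \emph{regular} if it has total degree two, its coefficient of $n^2$ is non-zero, and its discriminant $D(k)$ with respect to $n$ is a quadratic polynomial with distinct roots. We say that $A(k)=B(k)+o(L)$ for \emph{almost all} $k\le K$ if, for each $\eta>0$, only $o(K)$ integers $1\le k\le K$ satisfy $|A(k)-B(k)|>\eta L$.

\begin{theorem}\label{t1}
Let $P$ be regular and $C>0$. For almost all $k\le K$,
\[
\max_{0\le x\le CK}\Big|\sum_{1\le n\le x}\Lambda(P(n,k))-\Sg(k)x\Big|=o(K).
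\]
\end{theorem}

\begin{theorem}\label{t2}
Let $P$ be regular with $D(k)\to+\infty$. Let $\alpha(k)$ be always the smaller, or always the larger, root of $P(\cdot,k)$. If $\varepsilon>0$ and $K^\varepsilon\le L\le K$, then for almost all $k\le K$,
\[
\sum_{\alpha(k)<n\le\alpha(k)+L}\Lambda(P(n,k))=\Sg(k)L+o(L).
\]
\end{theorem}

The method also applies in higher degree.

\begin{theorem}\label{t3}
Let $F\in\Z[n]$ have degree $\ell+1\ge2$, with $F(0)\ne0$, and let $P(n,k)=F(n)+kn$. Suppose that $\varepsilon>0$, that $K^\varepsilon\le L\le K^{1/\ell}$, and that $y\to\infty$ with $y\le K^{1/4}$. Then for almost all $k\le K$,
\[
\sum_{1\le n\le L}\Lambda(F(n)+kn)=\Sg_y(k)L+o(L).
\]
If $F$ is quadratic, $\Sg_y(k)$ may be replaced by $\Sg(k)$.
\end{theorem}

In particular, Conjecture H of \cite{HL} holds for almost all terms of every quadratic sequence of non-zero discriminant.

\begin{corollary}
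\textup{(i)} Let $F\in\Z[k]$ be quadratic, with positive leading coefficient and distinct roots, and let $\varepsilon>0$. For all $k$ outside a set of density zero we have $F(k)=p+n^2$ with a prime $p\le F(k)^{1/2+\varepsilon}$.

\textup{(ii)} If $\mathcal K$ is any set of positive upper density, there are infinitely many primes $n^2+k^2+1$ with $k\in\mathcal K$.
\end{corollary}

Lemma~\ref{sing} shows that the main terms dominate for all but $o(K)$ of those $k$ for which $P(\cdot,k)$ has no fixed prime divisor. The exponent $1/2$ in (i) is best possible when the leading coefficient is not a square, since $\sqrt{F(k)}$ is then equidistributed modulo one.

Prime values of $P$ with both variables free were studied by Hooley \cite{Ho1}, Bredikhin and Linnik \cite{BL} and Iwaniec \cite{Iw}; for almost prime variables see \cite{BGLM}. Fouvry and Iwaniec \cite{FI} allowed arbitrary weights on $k$ for $n^2+k^2$. Their argument factors the values of the polynomial in $\Z[i]$, which is impossible for $n^2+k^2+1$. Segments as short as those in Theorem~\ref{t2} were reached in \cite{BZ2}, for $n^2+k$, only under GRH.

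In higher degree, Browning, Sofos and Ter\"av\"ainen \cite{BST} allow sums whose length is a small power of the height, but they average over at least two coefficients. The one-parameter results \cite{BR,Zh} vary the constant term. For that coefficient, the analogue of Theorem~\ref{t3} would put primes in almost all intervals of length $K^\varepsilon$, which is an open problem.

The proofs begin by writing the sum of the absolute values of the errors as a linear form with signs $\gamma(k)$. After a change of variables, this leads to
\begin{equation}\label{start}
\sum_z\Lambda\Big(\frac{\N z+h}{g}\Big)\gamma(k(z)),
\end{equation}
where $z$ runs over integers of a quadratic algebra and $h\ne0$. The first factor is unchanged when a small prime divisor of $z$ is replaced by its conjugate, and most $z$ have many such divisors. The second factor behaves independently under these replacements, unless $\gamma$ is locally constant on arithmetic progressions. We therefore split $\gamma$ into a locally constant part and a balanced part. The first is treated with Hecke characters and primes in progressions. The second is treated by Cauchy's inequality, and needs no information on primes beyond a sieve majorant.

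Several ingredients are borrowed. Gaining from the thin support of a representation function in Cauchy's inequality is Hooley's device \cite{Ho1}, and Section~\ref{sfine} adapts the Fourier analysis of his $\Delta$-function \cite{Ho2,HT}. Using small primes of a quadratic ring to separate linear forms is in the spirit of K\'atai \cite{Ka} and Frantzikinakis and Host \cite{FH}. We expand the Selberg sieve as in \cite{RR} and remove it by correlation estimates as in \cite{GT1}.

\medskip
\noindent\emph{Notation.} The letter $p$ denotes a prime, $e(x)=\exp(2\pi ix)$, and $c_q$ is Ramanujan's sum. With $W=\prod_{p\le w}p$, we put $\Lambda_w(n)=\frac{W}{\varphi(W)}1_{(n,W)=1}$. Both $\Lambda$ and $\Lambda_w$ are taken to be even and to vanish at non-integers and at $0$. Implied constants may depend on $P$, $C$ and $\varepsilon$. The symbol $o(1)$ refers to $K\to\infty$ with the auxiliary parameters fixed.

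\section{Preliminary Lemmas}

We collect here the results from the literature that will be used.

\begin{lemma}[Gallagher]\label{gal}
For $T\ge1$ and a finitely supported sequence $a_n$,
\[
\int_{|\theta|\le1/T}\Big|\sum_n a_ne(n\theta)\Big|^2\dif\theta\ll T^{-2}\int_\R\Big|\sum_{x<n\le x+T/2}a_n\Big|^2\dif x.
\]
\end{lemma}
\begin{proof} See Lemma 1 of \cite{Ga}. \end{proof}

\begin{lemma}[Weyl]\label{weyl}
Fix $v\in\Z[s]$ of degree $\ell\ge1$, and let $S(\theta)=\sum_{s\in I}e(\theta v(s))$, where $I$ is an interval of length $O(L)$. There is $C_\ell$ with the following property. If $0<\eta<1/2$ and $|S(\theta)|\ge\eta L$, then $\|r\theta\|\ll\eta^{-C_\ell}L^{-\ell}$ for some $1\le r\ll\eta^{-C_\ell}$. Moreover $\int_0^1|S|^j\ll L^{j-\ell}$ for $j>2C_\ell$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma 4.4 of \cite{GT2}. It shows that $|S|\ge\eta L$ on a set of measure $O(\eta^{-2C_\ell}L^{-\ell})$, which gives the second.
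\end{proof}

\begin{lemma}[Assing, Blomer, Li]\label{abl}
Fix non-zero integers $g,h$, a positive multiple $r$ of $gh$, integers $d_0,n_0$ with $(d_0,r)=1$, and $w\ge r$. Let $\Phi(d,n)$ be smooth for $d\ge1$ and supported where $d\ll X^{1/2}$ and $n\asymp X$. Suppose that $d^in^j\partial_d^i\partial_n^j\Phi\ll(\log X)^{O(1)}$ for $i,j\le1$. Then
\begin{multline*}
\sum_{d\equiv d_0\,(r)}\ \sum_{\substack{n\equiv n_0\,(r)\\ gn\equiv h\,(d)}}(\Lambda-\Lambda_w)(n)\Phi(d,n)\\
=\frac{1_{(n_0,r)=1}}{\varphi(r)}\sum_{d\equiv d_0\,(r)}\frac1d\sum_{j\mid d,\ j\nmid W}\frac{\mu^2(j)}{\varphi(j)}\int\Phi(d,t)\dif t+o(X).
\end{multline*}
\end{lemma}
\begin{proof}
The case $(n_0,r)>1$ is trivial. Otherwise Theorem 2.1 of \cite{ABL} gives an absolute $\delta_0>0$ such that
\[
\sum_{\substack{d\le T\\ d\equiv d_0\,(r)}}\Big(\sum_{\substack{n\le x,\ n\equiv n_0\,(r)\\ gn\equiv h\,(d)}}\Lambda(n)-\frac1{\varphi(rd)}\sum_{\substack{n\le x\\(n,rd)=1}}\Lambda(n)\Big)\ll_A\frac{x}{(\log x)^A}
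\]
for $T\le x^{1/2+\delta_0}$ and all $A$. Apply the prime number theorem and partial summation in both variables. On the same progression, $\Lambda_w$ has period at most $W$ and mean $\frac r{\varphi(r)}\sum_{j\mid(d,W)}1/\varphi(j)$. Replacing it by its mean costs $(\log X)^{O(1)}$ for each $d$. Now subtract, using $d/\varphi(d)=\sum_{j\mid d}\mu^2(j)/\varphi(j)$.
\end{proof}

\begin{lemma}[Pollack]\label{pol}
Fix non-zero integers $A,g,h$. If $b$ is multiplicative, non-negative and bounded by the divisor function, then uniformly for $w\le X^{1/2}$,
\[
\sum_{m\le X}(\Lambda+\Lambda_w)\Big(\frac{Am+h}g\Big)b(m)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{b(p)}p\Big).
\]
\end{lemma}
\begin{proof}
By Theorem 1.1 of \cite{Po}, the sum of $b(m)$ over those $m\le X$ that avoid $n_p\le1$ non-zero classes modulo each $p$ is $\ll\frac X{\log X}\exp\sum_{p\le X}(b(p)-n_p)/p$. Remove the class $Am\equiv-h$ for the primes $p\nmid Agh$ up to $X^{1/2}$, respectively $w$. The powers of primes up to $X^{1/2}$ contribute $O(X^{2/3})$.
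\end{proof}

\begin{lemma}[Vinogradov--Korobov, Coleman]\label{vk}
Let $\lambda$ be of one of the following two kinds.
\begin{itemize}
\item[(a)] $\lambda(p)=\chi(p)p^{i\sigma}$, with $\chi$ a fixed Dirichlet character and $1\le|\sigma|\le2K$.
\item[(b)] $\lambda$ is a Hecke character of a fixed real quadratic field to a fixed modulus $q$, equal to $(\pi/\bar\pi)^{i\sigma}$ at totally positive $\pi\equiv1\pmod q$, with $0<|\sigma|\le2K$.
\end{itemize}
Then $\sum_{Y_0<\N\mathfrak p\le Y}\lambda(\mathfrak p)/\N\mathfrak p\ll1$ for all $Y>Y_0=\exp((\log K)^{7/10})$.
\end{lemma}
\begin{proof}
This is the standard consequence of a zero-free region of width $\gg(\log V)^{-2/3}(\log\log V)^{-1/3}$ at height $t$, where $V=|\sigma|+|t|+10$. For (a) see Chapter 9 of \cite{Mo2}, and for (b) see \cite{Co}.
\end{proof}

\begin{lemma}[Montgomery]\label{maj}
If $|a_p|\le1$ and $Y\ge10$, then uniformly in $T$,
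\[
\int_T^{T+1}\Big|\exp\sum_{p\le Y}a_pp^{-1+i\sigma}\Big|\dif\sigma\ll\log\log Y.
\]
\end{lemma}
\begin{proof}
If $|b_n|\le B_n$, then $\int_{-1}^1|\sum b_nn^{i\sigma}|^2\le3\int_{-1}^1|\sum B_nn^{i\sigma}|^2$ by Theorem 3 in Chapter 7 of \cite{Mo2}. Apply this to $\exp\frac12\sum a_pp^{-1+iT+i\sigma}$. Then use the bound $|\exp\sum_{p\le Y}p^{-1+i\sigma}|\ll\min(\log Y,1/|\sigma|)$ for $|\sigma|\le1$.
\end{proof}

\section{The Norm Form and the Sieve Majorant}\label{ssetup}

Let $\KK$ be a quadratic field or the \emph{split} algebra $\Q\times\Q$. Its ring of integers is $\OO$, which is $\Z^2$ in the split case. We identify $\KK_\R=\KK\otimes\R$ with $\mathbb C$ or with $\R^2$. In the latter case we write $z=(z_1,z_2)$, so that $\N z=z_1z_2$.

In each theorem there is a bijection $(n,k)\mapsto z$ from $\Z^2$ to a coset $\ZZ$ of a subgroup of finite index in $\OO$, such that
\[
P(n,k)=M(z)/g,\qquad M(z)=\N z+h,\qquad gh\ne0.
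\]
We write $k=k(z)$ for $z\in\ZZ$.

\emph{Case A} (Theorems~\ref{t1} and \ref{t2}). Let $P=an^2+b(k)n+c(k)$ and $D(k)=D_2k^2+D_1k+D_0$. Take $\KK=\Q[T]/(T^2-D_2)$ and
\[
z=2D_2k+D_1+2(2an+b(k))T,\qquad g=-16aD_2,\qquad h=4D_2D_0-D_1^2.
\]
Then $k(z)$ is a non-constant affine function of $\Tr z$. We put $\ell=1$.

\emph{Case B} (Theorem~\ref{t3}). Write $F(n)=h+nu(n)$. Take $\KK$ split, $g=1$ and $z=(n,k+u(n))$. Then $k(z)=z_2-u(z_1)$ and $\deg u=\ell$.

Let $I_k$ be the range of $n$. For Theorem~\ref{t1} we take $L=K$ and $I_k=(0,cK]$ with a fixed $0<c\le C$. In the other theorems $I_k$ is the range displayed there. Put
\[
X=KL,\qquad H=L^\ell\le K,\qquad \Omega=\{z:\ 1\le k\le K,\ n\in I_k\}.
\]
Let $\s=(L,K)\in\KK_\R^*$, or $\s=K$ if $\KK$ is imaginary. In Theorem~\ref{t2} we label the coordinates so that $z_1=\pm4a\sqrt{D_2}\,(n-\alpha(k))+O(1)$. Then $\s^{-1}\Omega$ is bounded in every case. It suffices to argue along sequences $(K,L)$ for which $H/K$ converges. Then $\s^{-1}\Omega$ fills a limiting region with piecewise smooth boundary.

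Fix a positive multiple $q_0$ of $6gh$ and of the discriminant of $\KK$, such that $\ZZ$ is periodic modulo $q_0$. Fix an integer $J>2C_\ell+2$ and put $R=L^{1/(24J)}$. For $z\in\OO$ define
\[
f(z)=\Lambda(M(z)/g),\qquad f_w(z)=\Lambda_w(M(z)/g),
\]
except that we set $f(z)=0$ when $|M(z)/g|$ is a power of a prime $p\le R$. This changes our sums by $o(X)$, because a non-zero norm is taken $X^{o(1)}$ times while $z/\s$ is bounded, and the norm $0$ is taken $O(K)$ times.

Our majorant is Selberg's weight
\[
\nu(m)=\frac1G\Big(\sum_{\substack{d\le R\\(d,q_0)=1}}\frac{\mu(d)}{\varphi(d)}c_d(m)\Big)^2,\qquad G=\sum_{\substack{d\le R\\(d,q_0)=1}}\frac{\mu^2(d)}{\varphi(d)}\gg\log X.
\]
If $f(z)\ne0$ then $\nu(M(z))=G$. Hence $f(z)\ll\nu(M(z))$ whenever $\N z\ll X$.

Since $c_p^2=(p-1)+(p-2)c_p$, we have $\nu=\sum_q\nu_qc_q$. Here $q\le R^2$ is square-free and prime to $q_0$, and
\[
\nu_q=\sum_{d_0d_1d_2=q}\frac{\mu(d_1d_2)}{\varphi(d_1d_2)}\prod_{p\mid d_0}\frac{p-2}{(p-1)^2}\cdot\frac1G\sum_{\substack{d\le R/(d_0\max(d_1,d_2))\\(d,qq_0)=1}}\frac{\mu^2(d)}{\varphi(d)}.
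\]
The last factor is at most $1$, and it tends to $\varphi(q)/q$ for fixed $q$. Therefore
\begin{equation}\label{coef}
|\nu_q|\le3^{\omega(q)}/\varphi(q),\qquad \nu_q\to\mu(q)/\varphi(q).
\end{equation}

For $p\nmid q_0$, the conic $M(z)=0$ in $\OO/p\OO$ is smooth and has $p\pm1$ points. Let $\mathfrak m_p$ be the Haar probability measure on $\OO\otimes\Z_p$, multiplied by $\frac p{p-1}1_{p\nmid M(z)}$ if $p\nmid q_0$. Its mass is $1+O(p^{-2})$, so $\mathfrak m=\prod_p\mathfrak m_p$ is a finite measure.

\begin{lemma}\label{mean}
Let $\xi\ge0$ be a fixed periodic function on $\OO$, and let $w$ be fixed and at least the period of $\xi$. For every rectangle $\mathcal B\subset\KK_\R$ with sides at least $L^{1/2}$,
\[
\sum_{z\in\mathcal B}\big(\nu(M(z))+f_w(z)\big)\xi(z)\ll\Big(\int\xi\dif\mathfrak m+o(1)\Big)\operatorname{area}(\mathcal B).
\]
The implied constant is independent of $\xi$ and $w$.
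\end{lemma}
\begin{proof}
Replace each $\xi\,c_q(M)$ by its mean over a period. The total error is $O_\xi(R^6L^{-1/2})$ times the area. These means are $O_\xi(1/q)$. By \eqref{coef} and dominated convergence, the mean of $\xi\,\nu(M)$ tends to $\int\xi\dif\mathfrak m$, because $1-c_p(M)/(p-1)=\frac p{p-1}1_{p\nmid M}$. Finally, $f_w$ is at most a constant times the product of these factors over $p\le w$, $p\nmid q_0$.
\end{proof}

For a fixed $Q$, put $\nu^\sharp=\sum_{q\le Q}\nu_qc_q$ and $\nu^\flat=\nu-\nu^\sharp$. Then $\nu^\sharp=O_Q(1)$, and $\nu^\sharp$ has period $Q'=\prod_{p\le Q}p$. Define
\[
\mathcal E(\Delta)=\prod_{p\mid\Delta}(1+p^{-1/3})\quad(\Delta\ne0),\qquad \mathcal E(0)=\exp\sqrt{\log L}.
\]
This function is submultiplicative.

\begin{lemma}\label{tail}
\textup{(a)} Let $M_1,\dots,M_j$, $j\le2J$, be integer polynomials in $\iota\le2$ variables, and let $\Delta\in\Z$. Suppose that for $p\nmid q_0$ each condition $p\mid M_i$ has density $O(1/p)$. Suppose that for $p\nmid q_0\Delta$ this density is $1/p+O(p^{-2})$, and that any two of the conditions hold together with density $O(p^{-2})$. If $\mathcal B$ is a box with sides $O(T)$, where $T\ge L$, then for large $K$,
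\[
\sum_{\mathcal B}\prod_{i\le j}\nu^\flat(M_i)\ll T^\iota Q^{-1/2}\mathcal E(\Delta).
\]
The implied constant depends only on $J$ and the constants in the hypotheses.

\textup{(b)} Let $\Delta$ be a fixed non-zero integer polynomial in several variables, and let $A>0$. The mean of $\mathcal E(\Delta)^A$ over a cube centred at the origin with side $\asymp L$ is $O(1)$.
\end{lemma}
\begin{proof}
(a) Expand the product, and replace each term by its mean over a period. The total error is $O(T^\iota R^{6j}/L)=O(T^\iota L^{-1/2})$. The means factor over primes. For a non-empty set of indices, the mean of $\prod_i c_p(M_i)/(p-1)$ is always $O(1/p)$, and it is $O(p^{-2})$ if $p\nmid\Delta$.

Use \eqref{coef}, and insert the factor $(q_1/Q)^{1/2}\ge1$, where $q_1$ is the modulus attached to $M_1$. For $\Delta\ne0$ the total mean is then
\[
\ll Q^{-1/2}\prod_{p\nmid\Delta}\big(1+O(p^{-3/2})\big)\prod_{p\mid\Delta}\big(1+O(p^{-1/2})\big)\ll Q^{-1/2}\mathcal E(\Delta).
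\]
For $\Delta=0$ we omit the extra factor and obtain $(\log R)^{O(1)}$, which suffices.

(b) The zeros of $\Delta$ have density $O(1/L)$ and contribute $o(1)$. Elsewhere $\mathcal E(\Delta)^A\ll\sum_{m\mid\Delta}\mu^2(m)m^{-1/4}$. The terms with $m>L$ contribute $o(1)$ by the divisor bound. For square-free $m\le L$, the condition $m\mid\Delta$ has density $O(m^{-7/8})$.
\end{proof}

\section{The Singular Series}

We next show that the small primes determine the singular series for most $k$.

\begin{lemma}\label{sing}
Let $w$ be large and fixed.

\textup{(a)} For $w'>w$, the means of $\Sg_w^2$ and of $(\Sg_{w'}-\Sg_w)^2$ over a period are $O(1)$ and $O(1/w)$ respectively.

\textup{(b)} Let $0<\eta<1$ and $w<y\le K^{1/4}$. Then $|\prod_{w<p\le y}\beta_p(k)-1|\le\eta$ for all but $O(K/(\eta^2w))+o(K)$ integers $k\le K$. If $P$ is quadratic in $n$, this also holds for $y=\infty$.
\end{lemma}
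\begin{proof}
For large $p$ we have $\beta_p(k)=1+O(1/p)$. The mean of $\beta_p$ over $k$ is $1+O(p^{-2})$, because $P$ has $p\pm1$ zeros modulo $p$. Hence $\beta_p^2$ also has mean $1+O(p^{-2})$, and (a) follows from the Chinese remainder theorem.

Expanding the square gives
\[
\sum_{k\le K}\Big(\sum_{w<p\le y}\log\beta_p(k)\Big)^2\ll\frac Kw+y^2.
\]
This proves (b) for $y\le K^{1/4}$.

It remains to show, in the quadratic case, that $\sum_{p>K^{1/4}}\big(\frac{D(k)}p\big)\frac1p=o(1)$ for almost all $k$. Here $P$ is regular. For given $D^*$, the equation $D(k)=D^*m^2$ implies
\[
(2D_2k+D_1)^2-4D_2D^*m^2=D_1^2-4D_2D_0\ne0,
\]
so it has $K^{o(1)}$ solutions with $k\le K$. Thus each primitive character $\chi$, including the trivial one, arises from $K^{o(1)}$ values of $k$. The conductors are $O(K^2)$.

By Theorem 12.2 of \cite{Mo1}, the $L$-functions of conductor at most $U$ have $\ll(U^2T)^{3(1-\sigma)}(\log UT)^{14}$ zeros in all with real part at least $\sigma$ and height at most $T$. So, for all but $K^{1/2+o(1)}$ values of $k$, the character $\chi$ is non-trivial and $L(s,\chi)$ has no zero with real part at least $29/30$ and height at most $K$. The explicit formula then gives $\sum_{p\le t}\chi(p)\log p\ll tK^{-1/200}$ for $K^{1/4}\le t\le\exp(K^{1/4})$. For larger $t$ the Siegel--Walfisz theorem applies. Partial summation completes the proof.
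\end{proof}

\section{The Locally Constant Part at a Fixed Scale}

Call a quantity $\Sigma$ \emph{negligible} if $\lim_{w\to\infty}\limsup_{K\to\infty}|\Sigma|/X=0$. The following result is an equidistribution statement of the type found in \cite{BL}.

\begin{proposition}\label{fixed}
Let $\xi$ be periodic on $\OO$, and let $\Psi$ be smooth with compact support in $\KK_\R^*$. Then
\[
\sum_{z\in\OO}(f-f_w)(z)\,\xi(z)\Psi(z/\s)
\]
is negligible. In the split case $\Psi$ may vary with $K$, provided that it is bounded, is supported in a fixed compact subset of $\KK_\R^*$, and has first and second derivatives $\ll(\log K)^{O(1)}$.
\end{proposition}
\begin{proof}
Let $q$ be a period of $\xi$ divisible by $q_0$. We may assume that $\Psi$ is supported on one connected component of $\KK_\R^*$. Write $z\OO=\mathfrak d\mathfrak a$, where $\mathfrak d$ divides a power of $q$ and $\mathfrak a$ is prime to $q$. The set where $\N\mathfrak d>B$ is periodic, and its $\mathfrak m$-measure tends to $0$ as $B\to\infty$. By Lemma~\ref{mean}, it therefore suffices to treat a fixed $\mathfrak d$. When applying Lemma~\ref{abl} we replace $g$ by $-g$ if necessary, so that $n=M(z)/g$ is positive.

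\emph{The split case.} We have $z_1=bd$ with $b$ fixed, $(d,q)=1$ and $d\asymp L\le X^{1/2}$. Split $d$ and $n$ into classes modulo a suitable fixed power of $q$. The only remaining condition is $gn\equiv h\pmod d$. By Lemma~\ref{abl} the sum is
\[
\ll X\sum_{j>w}\frac1{\varphi(j)}\sum_{d\asymp L,\ j\mid d}\frac1d+o(X)\ll\frac Xw+o(X).
\]

\emph{The case of a field.} For $y\in\KK_\R^*$ and fractional ideals $\mathfrak a$ prime to $q$, put
\[
\Xi(\mathfrak a,y)=\sum_{z\OO=\mathfrak d\mathfrak a}\xi(z)\Psi(zy).
\]
This is invariant under $(\mathfrak a,y)\mapsto(\alpha\mathfrak a,y/\alpha)$ for $\alpha\equiv1\pmod q$. The quotient group is the product of a compact group and $\R_{>0}$, with coordinate $\N\mathfrak a\,|\N y|$ on the second factor. On it $\Xi$ is continuous with compact support.

By the Stone--Weierstrass theorem, $\Xi(\mathfrak a,\s^{-1})$ is uniformly approximated by finite sums, with bounded coefficients, of functions $\lambda(\mathfrak a)\psi(\N\mathfrak a/X)$. Here $\lambda$ is a Hecke character modulo $q$ whose infinite part is trivial on $\R_{>0}$, and $\psi$ is smooth and supported in a fixed compact subset of $(0,\infty)$. Lemma~\ref{pol} bounds the effect of the approximation uniformly in $w$. So it suffices to show that
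\begin{equation}\label{hecke}
\sum_{(m,q)=1}(\Lambda-\Lambda_w)\Big(\frac{Am+h}g\Big)a(m)\psi\Big(\frac mX\Big),\qquad a(m)=\sum_{\N\mathfrak a=m}\lambda(\mathfrak a),
\end{equation}
is negligible, where $A=\pm\N\mathfrak d$. Put $\lambda'(\mathfrak a)=\lambda(\bar{\mathfrak a})/\lambda(\mathfrak a)$.

Suppose first that $\lambda'$ is non-trivial. It is not a power of the norm, so $\sum\lambda'(\mathfrak p)/\N\mathfrak p$ converges. For $p=\mathfrak p\bar{\mathfrak p}$ we have
\[
|a(p)|=|1+\lambda'(\mathfrak p)|\le(2+\operatorname{Re}\lambda'(\mathfrak p))/\sqrt2,
\]
and $a(p)=0$ for inert $p$. By Lemma~\ref{pol}, the sum \eqref{hecke} is $\ll X(\log X)^{1/\sqrt2-1}$.

Suppose now that $\lambda'$ is trivial. Then $\lambda$ is Galois invariant, so $\lambda=\chi\circ\N$ for a Dirichlet character $\chi$ modulo a power of $q$. Let $\chi_\KK$ be the character of $\KK$. Choose a smooth decreasing function $V$ with $V(t)+V(1/t)=1$ and $V(t)=0$ for $t\ge2$. Then
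\[
a(m)=\chi(m)(1+\chi_\KK(m))\sum_{d\mid m}\chi_\KK(d)V(d^2/m).
\]
Split $d$ and $m$ into classes, apply Lemma~\ref{abl}, and recombine the classes of $d$. This shows that \eqref{hecke} is
\[
\ll X\sum_{j>w}\frac1{j\varphi(j)}\sup_{t>0}\Big|\sum_{(d,q)=1}\frac{\chi_\KK(d)}dV(d^2t)\Big|+o(X)\ll\frac Xw+o(X).\qedhere
\]
\end{proof}

\section{The Locally Constant Part at a Fine Scale}\label{sfine}

For short sums we need test functions that may oscillate rapidly in the long variable.

\begin{proposition}\label{fine}
Let $\KK_\R=\R^2$. Let $\xi$ be periodic, and let $\psi$ be smooth with compact support in $\R^*$. Let $\vartheta$, which may depend on $K$, be smooth and supported in a fixed compact subset of $\R^*$, with $|\vartheta|\le1$ and $\vartheta'\ll K/L$. Then
\[
\sum_{z\in\OO}(f-f_w)(z)\,\xi(z)\psi(z_1/L)\vartheta(z_2/K)
\]
is negligible.
\end{proposition}
\begin{proof}
We treat $z_1,z_2>0$; the other quadrants are handled in the same way. Write $\hat\psi(\tau)=\int_0^\infty\psi(v)v^{-1-i\tau}\dif v$, and similarly for other functions. Let $\eta=1/\log K$ in the split case, and let $\eta$ be small and fixed in the case of a field. Let $\vartheta_0(v)$ be the average of $\vartheta(ve^{\eta x})$ against a fixed smooth probability density on $[-1,1]$, and put $\vartheta_1=\vartheta-\vartheta_0$.

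The contribution of $\vartheta_0$ is negligible by Proposition~\ref{fixed}. In the case of a field we use here that the functions $\vartheta_0$ are equicontinuous. They can thus be approximated uniformly by finitely many fixed functions, with errors controlled by Lemma~\ref{mean}. For $\vartheta_1$ we have
\begin{equation}\label{hat}
|\hat\vartheta_1(t)|\le\min(2,\eta|t|)\,|\hat\vartheta(t)|,\qquad\int_\R|\hat\vartheta|^2\ll1,\qquad\int_{|t|>K}|\hat\vartheta|^2\ll L^{-2}.
\end{equation}
Let $f^*$ be $f$ or $f_w$, and let $\Sigma=\sum_z f^*(z)\xi(z)\psi(z_1/L)\vartheta_1(z_2/K)$. It suffices to prove that $\Sigma\ll(\eta+o(1))X$, with a constant independent of $w$ and $\eta$.

\emph{Step 1: factorization.} Let $q$ be a period of $\xi$ divisible by $q_0$, and define $Y$ by $\log Y=\log K/(\log\log K)^2$. In the split case, let $\PP$ consist of all $p\le Y$ with $p\nmid q$, and put $\pi_p=(p,1)$ and $U=\{1\}$. In the case of a field, let $\PP$ consist of those $p\le Y$ that factor as $\pi_p\bar\pi_p$ with $\pi_p\equiv1\pmod q$ totally positive. Such primes have positive density. In this case let $U$ be the group of totally positive units that are $1$ modulo $q$.

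Put $\LL=\sum_{p\in\PP}1/p$, and let $\Gamma$ be the monoid generated by $U$ and all $\pi_p,\bar\pi_p$. Each $z$ is a product $\alpha y$, where $\alpha\in\Gamma$ and $\N y$ has no prime factor in $\PP$. This factorization is unique up to $U$. Put $m=\N\alpha$. By Rankin's trick, the terms with $m>L^{1/10}$ contribute
\[
\ll X(\log X)^{O(1)}\exp\Big(-\frac{\log L}{10\log Y}\Big)=o(X).
\]

Fix $m$ and $y$. Then $f^*(\alpha y)$ does not depend on $\alpha$. In the case of a field, neither does $\xi(\alpha y)$, and we put $\chi=1$. In the split case, $\xi(\alpha y)$ is a combination, with bounded coefficients, of the Dirichlet characters $\chi(\alpha)=\chi(\alpha_1)$ modulo $q$. So we must sum $f^*|\Phi_m(\log y_1,\log y_2)|$ over $m$ and over $y$ modulo $U$, where
\[
\Phi_m(x_1,x_2)=\sum_{\alpha\in\Gamma,\ \N\alpha=m}\chi(\alpha)\psi(\alpha_1e^{x_1}/L)\vartheta_1(\alpha_2e^{x_2}/K).
\]
This is a function on $\mathcal V=\R^2/\log U$. Its support has measure $O(B)$, where $B=\log K$ in the split case and $B=1$ for a field.

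\emph{Step 2: the sieve.} For a field, choose representatives with $y_1\asymp L$. In both cases the relevant $y$ satisfy
\[
y_1\gg L/m,\qquad y_2\gg K/m,\qquad y_1y_2\asymp X/m.
\]
Hence $\Phi_m$ varies by $O(L^{-1/2})$ as $y$ moves in a square of side $T=L^{1/10}$.

In such a square we apply the upper bound sieve. We exclude $p\mid\N y$ for $p\in\PP$, a condition of density $2/p+O(p^{-2})$. We also exclude $p\mid m\N y+h$, for the primes $p\nmid q_0m$ up to a small power of $L$ if $f^*=f$, and up to $w$ if $f^*=f_w$. This condition is disjoint from the first and has density $1/p+O(p^{-2})$. The sum of $f^*$ over the admissible $y$ in the square is therefore $\ll T^2e^{-2\LL}m/\varphi(m)$. Summing over the squares, we obtain, for some $\chi$,
\begin{equation}\label{sieved}
\Sigma\ll Xe^{-2\LL}B^{1/2}\sum_m\frac{\|\Phi_m\|_{L^2(\mathcal V)}}{\varphi(m)}+o(X).
\end{equation}
Here $m$ runs over the integers composed of primes in $\PP$.

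\emph{Step 3: Plancherel's theorem.} The dual group $\hat{\mathcal V}$ is $\R^2$ in the split case. For a field it consists of the lines on which $\tau-t$ lies in a fixed lattice in $\R$. We have
\[
\|\Phi_m\|_2^2\ll\int_{\hat{\mathcal V}}|\hat\psi(\tau)\hat\vartheta_1(t)a(m)|^2,\qquad a(m)=\sum_{\alpha\in\Gamma/U,\ \N\alpha=m}\chi(\alpha)\alpha_1^{i\tau}\alpha_2^{it}.
\]
The function $a$ is multiplicative and bounded by the divisor function. Let $\theta_p$ be the ratio of the first coordinate of $\pi_p$ to the second. Then $|a(p)|^2=2+2\operatorname{Re}\chi(\pi_p)\theta_p^{i(\tau-t)}$. Put
\[
Z(\sigma)=\Big|\exp\sum_{p\in\PP}\chi(\pi_p)\theta_p^{i\sigma}p^{-1}\Big|\le e^{\LL}.
\]
Apply Cauchy's inequality in \eqref{sieved} with weights $\kappa^{\omega(m)}$, where $1\le\kappa\le2$. Estimating the two Euler products gives
\begin{equation}\label{planch}
\frac{|\Sigma|^2}{X^2}\ll Be^{(\kappa+2/\kappa-4)\LL}\int_{\hat{\mathcal V}}|\hat\psi(\tau)\hat\vartheta_1(t)|^2Z(\tau-t)^{2/\kappa}+o(1).
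\end{equation}
By \eqref{hat} and the rapid decay of $\hat\psi$, the range $|\tau-t|>2K$ contributes $o(1)$.

For a field take $\kappa=2$, so that the factor in front of the integral is $e^{-\LL}$. The line $\tau=t$ contributes $O(\eta^2)$ by \eqref{hat}. On the other lines $Z=o(e^\LL)$. This follows from Lemma~\ref{vk}, after detecting $\PP$ by ray class characters, since $\sum_{p\in\PP,\,p>Y_0}1/p\to\infty$.

In the split case take $\kappa=11/6$. Since $e^\LL=(\log K)^{1+o(1)}$, the factor in front is $(\log K)^{-5/66+o(1)}$. The range $|\tau-t|<1$ contributes $O(\eta^2(\log K)^{12/11})=o(1)$ to the integral. For $1\le|\tau-t|\le2K$, Lemma~\ref{vk} gives $Z^{12/11}\ll(\log K)^{7/110}Z$. By Lemma~\ref{maj}, this range contributes $O((\log K)^{7/110}\log\log K)$. As $7/110<5/66$, the right-hand side of \eqref{planch} is $o(1)$.
\end{proof}

\section{The Balanced Part}

Given $q$ and $0<\delta<1$, divide $(0,K]$ into $\lceil K/(\delta H)\rceil$ equal intervals. A \emph{cell} is the intersection of one of these intervals with a class modulo $q$. A function $\gamma:\Z\to[-2,2]$ is \emph{balanced} if it is supported on $(0,K]$ and has sum zero on every cell. In that case
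\begin{equation}\label{bal}
\sum_{k\in I,\ k\equiv a\,(r)}\gamma(k)\ll\delta H\qquad\text{for every interval $I$ and every $r\mid q$.}
\end{equation}

\begin{proposition}\label{unif}
Let $\Psi:\KK_\R^*\to[0,1]$ be smooth with compact support, and let $\eta>0$. There are $q_1$ and $\delta$ with the following property. If $q$ is a multiple of $q_1$ and $K$ is large, then every balanced $\gamma$ satisfies
\[
\Big|\sum_{z\in\ZZ}f(z)\Psi(z/\s)\gamma(k(z))\Big|\le\eta X.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: conjugating small primes.} In this proof $B$ and $Y$ are large constants. In the split case, let $\PP$ be the set of all $p\le Y$ with $p\nmid q_0$, and put $\pi_p=(p,1)$. For a field, keep only those primes that factor as $\pi_p\bar\pi_p$ in $\OO$, with $\pi_p$ totally positive if $\KK$ is real. Then $\LL=\sum_{p\in\PP}1/p$ tends to infinity with $Y$. In the split case $\LL=\log\log Y+O(1)$.

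For $\N z\ne0$, let $S(z)=\{p\in\PP:\ p\,\|\,\N z\}$. If $p\in S(z)$, exactly one of $\pi_p,\bar\pi_p$ divides $z$, and we may replace it by the other. These replacements are commuting involutions, and they preserve $\N z$ and $S(z)$. Call their orbits \emph{classes}. If $\KK$ is a real field, we enlarge the classes by allowing multiplication by totally positive units. Both $f$ and $\nu(M)$ are constant on classes.

Call $z$, and its class, \emph{good} if
\[
|S(z)|\ge1.9\LL\qquad\text{and}\qquad\prod_{p\in S(z)}p\le Y^B.
\]
This is a periodic condition. Under the normalized measure $\mathfrak m$, the events $p\in S(z)$ are independent and have probability $2/p+O(p^{-2})$; here we use $p\nmid h$. By the inequalities of Chebyshev and Markov and by Lemma~\ref{mean}, the $z$ that are not good contribute
\begin{equation}\label{notgood}
\ll(1/\LL+1/B)X.
\end{equation}

Consider a good class $\mathcal C$ that meets $\s\operatorname{supp}\Psi$. It has at least $2^{1.9\LL}$ points in $\s\mathcal R$, for a compact set $\mathcal R$ independent of $\mathcal C$ and $K$. For a field, $\mathcal R$ depends only on $\Psi$: the norm is preserved, and in the real case we may multiply by units. In the split case we take
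\[
\mathcal R=\{(tv_1,v_2/t):\ v\in\operatorname{supp}\Psi,\ Y^{-B}\le t\le Y^B\},
\]
which has area $O(B\log Y)$. By Lemma~\ref{mean}, the sum over all such classes satisfies
\begin{equation}\label{few}
\sum_{\mathcal C}\nu(M(\mathcal C))\ll2^{-1.9\LL}\operatorname{area}(\mathcal R)\,X.
\end{equation}
Since $1.9\log2>1$, we can choose $B$ and then $Y$ so that \eqref{notgood} and \eqref{few} are arbitrarily small multiples of $X$.

By Cauchy's inequality, it now suffices to show that
\begin{equation}\label{second}
\sum_{\mathcal C}\nu(M(\mathcal C))\Big|\sum_{z\in\mathcal C\cap\ZZ}\Psi(z/\s)\gamma(k(z))\Big|^2\ll X,
\end{equation}
with a constant independent of $B$ and $Y$. The diagonal terms satisfy this bound by Lemma~\ref{mean}.

The other pairs have the form $(z,\rho z)$, where $\rho$ lies in a finite set independent of $K$. Each $\rho$ has norm $1$ and is different from $\pm1$, so $\rho\notin\Q$. The contribution of $\rho$ is $T(\nu)$, where
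\[
T(V)=\sum_z\xi_\rho(z)V(M(z))\Psi(z/\s)\Psi(\rho z/\s)\gamma(k(z))\gamma(k(\rho z)).
\]
Here $\xi_\rho$ is the indicator function of a periodic set on which $z,\rho z\in\ZZ$. From now on, constants may depend on $B$, $Y$ and $\rho$. We shall prove two claims for large $K$.
\begin{itemize}
\item[(I)] $T(\nu^\flat)\ll Q^{-1/(4J)}X$.
\item[(II)] For fixed $Q$, the ratio $|T(\nu^\sharp)|/X$ is as small as we please, once $q$ is divisible by a suitable integer and $\delta$ is small.
\end{itemize}
Choosing first $Q$, and then $q_1$ and $\delta$, we obtain \eqref{second}.

\emph{Step 2: Case A.} The linear forms $\Tr z$ and $\Tr\rho z$ are independent. Choose non-zero periods $e_1,e_2\in\OO$ of $\xi_\rho$ with $\Tr e_2=\Tr\rho e_1=0$. We may restrict $z$ to a coset $z_0+se_1+te_2$ on which $\xi_\rho=1$. There
\[
k(z)=m_1s+k_1,\qquad k(\rho z)=m_2t+k_2,\qquad m_1m_2\ne0.
\]
A smooth partition of unity divides the weight into $O(K/L)$ pieces. Each is supported on a square of side $O(L)$ and has $j$-th derivatives $O(L^{-j})$.

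For (II), fix a piece, $t$, and the class of $s$ modulo $Q'$. If $m_1Q'\mid q$, then \eqref{bal} and partial summation bound the sum over $s$ by $O_Q(\delta L)$. Hence $T(\nu^\sharp)\ll_Q\delta X$.

For (I), expand each piece in a Fourier series. We are left with sums $\sum\gamma_1(s)\gamma_2(t)V(s,t)$ over a square, where $\gamma_1,\gamma_2$ are bounded and $V(s,t)=\nu^\flat(M(z))$. By two applications of Cauchy's inequality, the fourth power of the absolute value of such a sum is
\[
\ll L^4\sum_{a,b\ll L}\Big|\sum_{s,t}V(s,t)V(s+a,t)V(s,t+b)V(s+a,t+b)\Big|,
\]
where $(s,t)$ runs over a box with sides $O(L)$. Two distinct translates of the smooth conic $M=0$ modulo $p$ meet inside a line, and hence in at most two points. So Lemma~\ref{tail} applies with $\Delta$ a constant multiple of $ab$, and the last display is $O(L^8Q^{-1/2})$. Thus $T(\nu^\flat)\ll Q^{-1/8}X$, which implies (I).

\emph{Step 3: Case B, a change of variables.} Here $\rho=(\rho_1,1/\rho_1)$, with $\rho_1\ne1$ a positive rational number. Take a sufficiently divisible fixed integer $m$. Restrict $z$ to a coset $(a_0+m^2s,\ b_0+mt')$ on which $\xi_\rho=1$. The polynomials
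\[
v_1(s)=\frac{u(a_0+m^2s)-u(a_0)}m,\qquad v_2(s)=\frac{u(\rho_1a_0+\rho_1m^2s)-u(\rho_1a_0)}{m/\rho_1}
\]
have integer coefficients. Their leading coefficients differ by the factor $\rho_1^{\ell+1}$, so $v=v_1-v_2$ has degree $\ell$. With $t=t'-v_1(s)$ and $m'=m/\rho_1\in\Z$, we have
\[
k(z)=mt+k_1,\qquad k(\rho z)=m'(t+v(s))+k_2.
\]

Since $L^\ell\le K$, the weight is a smooth function of $(s/L,t/K)$ with bounded support and bounded derivatives. Expand it in a Fourier series, whose coefficients decay rapidly. It remains to estimate the sums
\begin{equation}\label{TB}
\sum_{s\ll L}\sum_te(\beta s/L)\gamma_1(t)\gamma_2(t+v(s))V(s,t).
\end{equation}
Here $\gamma_1$ is bounded and supported on $t\ll K$, and $\gamma_2(t)=\gamma(m't+k_2)$. The function $V(s,t)$ is $\nu^\sharp(M(z))$ or $\nu^\flat(M(z))$. A loss of a factor $1+|\beta|$ is harmless.

\emph{Step 4: Case B, claim (II).} Fix $s$ and $t$ modulo $Q'$, so that $V$ is constant, and absorb the condition on $t$ into $\gamma_1$. Put $\hat\gamma_i(\theta)=\sum_t\gamma_i(t)e(t\theta)$. The sum is then
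\[
\ll_Q\int_0^1|\hat\gamma_1(-\theta)\hat\gamma_2(\theta)|\,\Big|\sum_se(\beta s/L-\theta v(s))\Big|\dif\theta.
\]
Let $\eta_1>0$. By Lemma~\ref{weyl} and partial summation, the sum over $s$ is $O((1+|\beta|)\eta_1L)$ outside the arcs $|\theta-a/r|\le A/H$ with $r\le A$. Here $A$ is an integer depending on $\eta_1$ and $Q$. By Parseval's identity, the complement of these arcs contributes $O_Q((1+|\beta|)\eta_1X)$.

If $m'A!\mid q$, then Lemma~\ref{gal} and \eqref{bal} show that the integral of $|\hat\gamma_2|^2$ over the arcs is $O_A(\delta^2K)$. So the arcs contribute $O_{A,Q}(\delta X)$. Choosing $\eta_1$ and then $\delta$ proves (II).

\emph{Step 5: Case B, claim (I).} Divide the range of $t$ into $O(K/H)$ intervals $I$ of length $H$. Let $\mathcal M_I$ be the matrix whose entry in row $t\in I$ and column $t''$ is
\[
\sum_{s:\ t+v(s)=t''}e(\beta s/L)V(s,t).
\]
It has $O(H)$ non-zero rows and columns, so \eqref{TB} is $O(K\max_I\|\mathcal M_I\|)$. For the operator norm we have
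\begin{equation}\label{trace}
\|\mathcal M_I\|^{2J}\le\operatorname{tr}(\mathcal M_I\mathcal M_I^*)^J\le\sum_{s_1,\dots,s_{2J}}\Big|\sum_t\prod_{i=1}^{2J}V(s_i,t+t_i)\Big|.
\end{equation}
In this sum $t$ runs over an interval of length at most $H$, and the $s_i\ll L$ satisfy
\begin{equation}\label{cycle}
v(s_1)-v(s_2)+\dots+v(s_{2J-1})-v(s_{2J})=0.
\end{equation}
The shifts satisfy $t_1=0$, with $t_{i+1}-t_i=v(s_i)-v(s_{i+1})$ for odd $i$ and $t_{i+1}=t_i$ for even $i$. Indices are read modulo $2J$.

The $i$-th factor is $\nu^\flat(M_i(t))$, where
\[
M_i(t)=a_i(mt+b_i)+h,\qquad a_i=a_0+m^2s_i,\qquad b_i=b_0+mt_i+mv_1(s_i).
\]
For $p\nmid q_0m$, the polynomial $M_i$ has one root modulo $p$ if $p\nmid a_i$, and none otherwise. A common root of $M_i$ and $M_j$ forces $p$ to divide
\[
\Delta_{ij}=a_ia_j(b_i-b_j)+h(a_j-a_i).
\]
So Lemma~\ref{tail}(a) applies with $\Delta=m\prod_{i<j}a_ia_j\Delta_{ij}$.

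Fix $i<j$. On the solutions of \eqref{cycle}, we may compute $t_i-t_j$ along the shorter of the two arcs joining $i$ and $j$. Then $\Delta_{ij}$ becomes a polynomial in at most $J+1$ of the variables. It is not the zero polynomial, since it reduces to $ha_j$ when $a_i=0$. Once these variables are fixed, the remaining $J'\ge J-1$ variables can satisfy \eqref{cycle} in $O(L^{J'-\ell})$ ways, by Lemma~\ref{weyl}.

By Lemma~\ref{tail}(b), the sum of any fixed power of $\mathcal E(a_ia_j\Delta_{ij})$ over the solutions of \eqref{cycle} is therefore $O(L^{2J-\ell})$. H\"older's inequality gives the same bound for the sum of $\mathcal E(\Delta)$. Hence \eqref{trace} is
\[
\ll HQ^{-1/2}L^{2J-\ell}=Q^{-1/2}L^{2J}.
\]
This proves (I), and with it the proposition.
\end{proof}

\section{Proof and Discussion of the Theorems}

Let $L'\ll L$ be the common length of the intervals $I_k$. Fix a large $w_0$, and put
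\[
E(k)=\sum_{n\in I_k}\Lambda(P(n,k))-\Sg_{w_0}(k)L'.
\]
We claim that
\begin{equation}\label{goal}
\limsup_{K\to\infty}\frac1X\sum_{k\le K}|E(k)|\ll w_0^{-1/2}.
\end{equation}

Let $\eta>0$. Choose $\Psi$ as in Proposition~\ref{unif}, such that $\Psi(z/\s)=1_\Omega(z)$ on $\ZZ$ outside a union of rectangles of total area at most $\eta X$. Here and below the rectangles have sides $\gg_\eta L$, so Lemma~\ref{mean} applies to them. Take $q$ and $\delta$ from Proposition~\ref{unif}, with $q$ divisible by all primes up to $w_0$.

Let $\gamma(k)$ be the sign of $E(k)$, let $\gamma^\sharp$ be its average on each cell, and put $\gamma^\flat=\gamma-\gamma^\sharp$. Then $\gamma^\flat$ is balanced, and $\sum_k\gamma^\flat(k)\Sg_{w_0}(k)=0$. Also $\sum_{n\in I_k}\Lambda_w(P(n,k))=\Sg_w(k)L'+O_w(1)$. For $w>w_0$ it follows that
\begin{multline*}
\sum_{k\le K}|E(k)|=\sum_{z\in\Omega}f(z)\gamma^\flat(k(z))+\sum_{z\in\Omega}(f-f_w)(z)\gamma^\sharp(k(z))\\
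+L'\sum_{k\le K}\gamma^\sharp(k)\big(\Sg_w(k)-\Sg_{w_0}(k)\big)+o(X).
\end{multline*}
The first term on the right is $O(\eta X)$, by Lemma~\ref{mean} and Proposition~\ref{unif}. The third is $O(w_0^{-1/2}X)$, by Lemma~\ref{sing}(a).

Consider the second term. In Theorem~\ref{t1} the number of cells is bounded. Each cell corresponds to the intersection of a periodic set with a dilate of a fixed polygon. Smooth the polygons, cutting out a neighbourhood of $\N z=0$. By Lemma~\ref{mean} and Proposition~\ref{fixed}, the term is $O(\eta X)$ plus a negligible quantity.

In Theorems~\ref{t2} and \ref{t3}, cut the range of $z_1$ into intervals of length $\eta\delta L$. On each of them,
\[
k(z)=c_1z_2+c_2+O(\eta\delta H),
\]
where $c_1\ne0$ is fixed and $c_2$ depends on the interval. On each class modulo $q$, the function $\gamma^\sharp$ is a step function with steps of length $\asymp\delta H$. Recall also that $H\ge L$. So, outside rectangles of total area $O(\eta X)$, the function $1_\Omega(z)\gamma^\sharp(k(z))$ agrees with a sum of boundedly many functions $\xi(z)\psi(z_1/L)\vartheta(z_2/K)$ as in Proposition~\ref{fine}. These may be taken to have disjoint supports and to be bounded by $1$. Again the term is $O(\eta X)$ plus a negligible quantity.

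Letting $K\to\infty$, then $w\to\infty$, and then $\eta\to0$, we obtain \eqref{goal}. Theorems~\ref{t2} and \ref{t3} follow from \eqref{goal} and Lemma~\ref{sing} on letting $w_0\to\infty$. In the same way we obtain Theorem~\ref{t1} for $x=cK$, for each fixed $c$. The sum over $n$ is increasing in $x$, and by Lemma~\ref{sing} the series $\Sg(k)$ is bounded outside an arbitrarily small proportion of the $k$. A fine finite set of values of $c$ therefore gives the maximum over $x$. \qed

\medskip
For part (i) of the Corollary, apply Theorem~\ref{t2} with $P=F(k)-n^2$, $\alpha(k)=-\sqrt{F(k)}$ and $L=K^\varepsilon$, where we may assume $\varepsilon<1/2$. For $K^{3/4}\le k\le K$, the values of $P$ on the segment lie in $(0,F(k)^{1/2+\varepsilon}]$. For part (ii), apply Theorem~\ref{t1} to $n^2+k^2+1$.

In both cases $r(k,p)<p$ for all $k$ and $p$. By Lemma~\ref{sing}(b), $\Sg(k)$ is therefore bounded away from zero outside an arbitrarily small proportion of the $k$. Proper prime powers contribute $o(X)$ in total, by the bound on the multiplicity of norms in Section~\ref{ssetup}. The Corollary follows. \qed

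\medskip
The method has clear limits. It says nothing about an individual polynomial. It gives no explicit rate for the error term or the exceptional set, whereas \cite{BZ1} and \cite{BST} save arbitrary powers of a logarithm. It also stops at $L^\ell\asymp K$, where the values of $P$ begin to form a sparse set, so it does not reach the sparse range treated for $n^2+k$ in \cite{GMPP}. The hypothesis $h\ne0$ is essential to the argument, because a prime norm has no small factor to conjugate. Finally, $F$ must be non-linear in Theorem~\ref{t3}, since otherwise the polynomial $v$ in \eqref{TB} vanishes.

\begin{thebibliography}{99}
\bibitem{ABL} E. Assing, V. Blomer and J. Li, \emph{Uniform Titchmarsh divisor problems}, Adv. Math. 393 (2021); arXiv:2005.13915.
\bibitem{BZ1} S. Baier and L. Zhao, \emph{Primes in quadratic progressions on average}, Math. Ann. 338 (2007), 963--982.
\bibitem{BZ2} S. Baier and L. Zhao, \emph{On primes in quadratic progressions}, Int. J. Number Theory 5 (2009), 1017--1035.
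\bibitem{BR} F. Balestrieri and N. Rome, \emph{Average Bateman--Horn for Kummer polynomials}, Acta Arith. 207 (2023), 315--350.
\bibitem{BH} P. T. Bateman and R. A. Horn, \emph{A heuristic asymptotic formula concerning the distribution of prime numbers}, Math. Comp. 16 (1962), 363--367.
\bibitem{BGLM} V. Blomer, L. Grimmelt, J. Li and S. L. Rydin Myerson, \emph{Additive problems with almost prime squares}, arXiv:2111.01601.
\bibitem{BL} B. M. Bredikhin and Yu. V. Linnik, \emph{Asymptotic behaviour and ergodic properties of solutions of the generalized Hardy--Littlewood equation}, Mat. Sb. 71 (1966), 145--161.
\bibitem{BST} T. Browning, E. Sofos and J. Ter\"av\"ainen, \emph{Bateman--Horn, polynomial Chowla and the Hasse principle with probability 1}, arXiv:2212.10373.
\bibitem{Co} M. D. Coleman, \emph{A zero-free region for the Hecke $L$-functions}, Mathematika 37 (1990), 287--304.
\bibitem{FI} \'E. Fouvry and H. Iwaniec, \emph{Gaussian primes}, Acta Arith. 79 (1997), 249--287.
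\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. 30 (2017), 67--157.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem{GT1} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.
\bibitem{GT2} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.
\bibitem{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.
\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio numerorum' III}, Acta Math. 44 (1923), 1--70.
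\bibitem{Ho1} C. Hooley, \emph{On the representation of a number as the sum of two squares and a prime}, Acta Math. 97 (1957), 189--210.
\bibitem{Ho2} C. Hooley, \emph{On a new technique and its applications to the theory of numbers}, Proc. London Math. Soc. 38 (1979), 115--151.
\bibitem{Iw} H. Iwaniec, \emph{Primes represented by quadratic polynomials in two variables}, Acta Arith. 24 (1974), 435--459.
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.
\bibitem{Mo1} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{Mo2} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, Amer. Math. Soc., 1994.
\bibitem{PA} J. Pintz and I. Alth\"ofer, \emph{A prime plus a square: a conditional 11/20 upper bound}, arXiv:2610.21655.
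\bibitem{Po} P. Pollack, \emph{Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes}, Glasgow Math. J. 62 (2020), 187--199.
\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.
\bibitem{Su} Y. Suzuki, \emph{A remark on the conditional estimate for the sum of a prime and a square}, arXiv:1504.04711.
\bibitem{Zh} N. H. Zhou, \emph{Primes in higher-order progressions on average}, arXiv:1704.01908.
\end{thebibliography}

\end{document}
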